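\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ob}{\text{\texttt{[}}}
\newcommand{\cb}{\text{\texttt{]}}}
\newcommand{\sep}{\text{\texttt{|}}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\dH}{\mathrm{d_{Haus}}}
\newcommand{\Arch}{\mathcal{A}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{(d)}}

\title{Random dissections and non-crossing trees:\\ A Dyck path approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Curien and Kortchemski that uniform dissections and uniform non-crossing trees of a large polygon converge to the Brownian triangulation. Both models are obtained exactly by merging consecutive points in the arch diagram of a uniform lattice path. For dissections this is an ordinary Dyck path of random length, and for trees it is a path with steps $+2$ and $-1$. No limit theorem for random trees is used.
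\end{abstract}

\noindent{\footnotesize\emph{AMS subject classifications.} Primary 60C05; secondary 60F17, 05A15.}

\section*{Introduction}

For $n\ge3$, label the vertices of the regular polygon $P_n$ by $0,\dots,n-1$, with vertex $j$ placed at $e^{-2\mathrm{i}\pi j/n}$. A simple graph on these vertices is \emph{non-crossing} if it has no two edges $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$. It is a \emph{dissection} if it also contains the $n$ sides of $P_n$, and a \emph{non-crossing tree} if it is also a tree. We identify a graph with the union of its vertices and of its edges, drawn as line segments. This is a compact subset of the closed unit disk, and such subsets are compared in the Hausdorff distance $\dH$.

For $s,t\in[0,1]$, write $\langle s,t\rangle$ for the segment joining $e^{-2\mathrm{i}\pi s}$ to $e^{-2\mathrm{i}\pi t}$. If $f$ is continuous on $[0,1]$, write $s\sim_f t$ when $f(s)=f(t)=\min_{[s\wedge t,s\vee t]}f$, and set
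\[
\mathcal{L}(f):=\bigcup_{s\sim_f t}\langle s,t\rangle .
\]
The \emph{Brownian triangulation} is $\mathcal{B}:=\mathcal{L}(\exc)$, where $\exc$ is the normalized Brownian excursion. Aldous \cite{Ald94a,Ald94b} introduced it as the limit of uniform triangulations of $P_n$. Curien and Kortchemski \cite{CK} then showed that it is also the limit of uniform dissections and of uniform non-crossing trees (Theorem \ref{thm:main} below).

Their proof goes through Galton--Watson trees. For dissections it uses two limit theorems from \cite{K12} on trees conditioned on their number of leaves, one for the contour function and one for the positions of the leaves. For non-crossing trees it uses the results of Marckert and Panholzer \cite{MP} on the underlying plane tree, and a geometric argument which approximates a chord of $\mathcal{B}$ by a path of edges. In both cases it concludes with the maximality of $\mathcal{B}$ among laminations \cite{LGP}. The extensions to weighted dissections \cite{K14} and to weighted non-crossing trees \cite{KM} also rest on conditioned Galton--Watson trees. The work closest to ours is that of Bettinelli \cite{Bet}. He gave a direct proof by Dyck paths for non-crossing partitions and pair partitions, but did not treat dissections or trees.

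We show that these two models are just as accessible. The main observation (Proposition \ref{prop:weights}) is the following. Take a random well-matched bracket word, cut it into $n$ blocks, and turn each block into a vertex and each matched pair into an edge. If every pair has weight $2/9$, then after loops and repeated edges are discarded the graph is \emph{exactly} a uniform non-crossing graph. Adding the sides of $P_n$ gives a uniform dissection. For non-crossing trees, we use the known bijection with paths having steps $+2$ and $-1$ \cite{DP,AFG}, and note that it puts the endpoints of every edge at the right place up to the height of the path. One deterministic lemma then handles both models. Since the edges are exactly the arches of a path, both inclusions in that lemma are proved directly, without maximality.

From probability theory we use only the classical convergence of these two lattice paths to $\exc$, the distinctness of the local minima of $\exc$, and the theorems of Skorokhod and Glivenko--Cantelli. The method is specific to the uniform distributions and does not replace \cite{K14,KM} for general weights.

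Section \ref{sec:codings} contains the two codings, and Section \ref{sec:limit} the proof of the convergence. Section \ref{sec:degree} is independent of the rest. It gives a brief derivation of the other result announced in the abstract of \cite{CK}, a bound on the maximal vertex degree.

\section{Dissections, non-crossing trees and Dyck paths}\label{sec:codings}

\subsection{Arch diagrams and words}

\begin{defn}
Let $k\in\{1,2\}$. A \emph{$k$-Dyck path} of length $L$ is a sequence $W=(W_0,\dots,W_L)$ of nonnegative integers with $W_0=W_L=0$, whose steps $W_p-W_{p-1}$ belong to $\{k,-1\}$. An \emph{arch} of $W$ is a pair $(p,q)$ with $1\le p<q\le L$ and $W_{p-1}=W_q<W_r$ for all $p\le r<q$. The \emph{arch diagram} $\Arch(W)$ is the union of the unit circle and of the chords $\langle p/L,q/L\rangle$ over all arches $(p,q)$.
\end{defn}

A path with $m$ up steps has length $L=(k+1)m$. Since $W$ descends by unit steps, every up step $p$ begins exactly one arch, which ends at the first time $q>p$ such that $W_q\le W_{p-1}$.

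Given a map $v:\{1,\dots,L\}\to\{0,\dots,n-1\}$, the \emph{contraction of $W$ by $v$} is the simple graph on the vertices of $P_n$ whose edges are the pairs $\{v(p),v(q)\}$, where $(p,q)$ is an arch and $v(p)\ne v(q)$.

\begin{lem}\label{lem:contraction}
If $G$ is the contraction of $W$ by $v$, then
\[
\dH\big(G,\Arch(W)\big)\le \frac{\pi}{n}+2\pi\max_{1\le p\le L}\left|\frac{v(p)}{n}-\frac pL\right|.
\]
\end{lem}

\begin{proof}
The set $G$ is the union of the vertices of $P_n$ and of the possibly degenerate chords $\langle v(p)/n,v(q)/n\rangle$ over all arches. The vertex set is within distance $\pi/n$ of the circle, and $\dH(\langle s,t\rangle,\langle s',t'\rangle)\le2\pi\max(|s-s'|,|t-t'|)$.
\end{proof}

Our contractions will be described by words. A \emph{word} is a finite sequence of brackets $\ob$, $\cb$ and bars $\sep$ in which the brackets are well matched. The \emph{label} of a letter is the number of bars up to and including that letter. If $w$ has $n-1$ bars, let $G(w)$ be the simple graph on $\{0,\dots,n-1\}$ in which $i<j$ are adjacent when some matched pair has labels $i$ and $j$. For example, the word \texttt{[[|[]|]][|]} gives the edges $\{0,2\}$ and $\{2,3\}$. The graph $G(w)$ is non-crossing, because labels are nondecreasing and matched pairs are nested or disjoint. Bracket notations of this kind are standard; see for instance \cite{YG}.

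\subsection{Uniform dissections are contracted Dyck paths}

Give the \emph{weight} $(2/9)^m$ to a word with $m$ matched pairs. The proof of the next identity adapts the familiar substitution which removes loops and multiple edges in the enumeration of planar maps.

\begin{prop}\label{prop:weights}
For every non-crossing graph $G$ on $n$ vertices, the words $w$ such that $G(w)=G$ have total weight $(3/2)^n$.
\end{prop}

\begin{proof}
Call a matched pair a \emph{loop} if there is no bar between its two brackets. We first check that the loopless words with graph $G$ correspond bijectively to the ways of giving a positive multiplicity to each edge of $G$. In a loopless word the factor $\ob\cb$ does not occur. So the brackets with label $i$ consist of one $\cb$ for each edge from $i$ to a smaller vertex, followed by one $\ob$ for each edge from $i$ to a larger vertex, edges being counted with multiplicity. Hence the multiplicities determine the word.

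Conversely, given multiplicities, scan the vertices in increasing order. At vertex $i$, pop from a stack the edges that end at $i$, and then push the edges from $i$ to larger vertices, furthest first. As $G$ is non-crossing, the right endpoints in the stack are always nonincreasing from bottom to top, so the edges to be popped are indeed on top. Writing $\ob$ for a push, $\cb$ for a pop and $\sep$ between vertices gives the required word.

A loopless word with $j$ pairs has $2j+n-1$ letters, and thus $2j+n$ slots before, between and after them. Every word is obtained in exactly one way from a loopless word by inserting a possibly empty word without bars in each slot, and this does not change the graph. Words without bars are counted by the Catalan numbers $\mathrm{Cat}_m$, so their total weight is
\[
\sum_{m\ge0}\mathrm{Cat}_m\,(2/9)^m=\frac{1-\sqrt{1-8/9}}{4/9}=\frac32 .
\]
The words built on a given loopless word with $j$ pairs therefore have total weight
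\[
(2/9)^j\,(3/2)^{2j+n}=(3/2)^n\,2^{-j}.
\]
Since $j$ is the sum of the multiplicities, summing over them gives a factor $\sum_{\ell\ge1}2^{-\ell}=1$ for each edge of $G$.
\end{proof}

In particular, the words with $n-1$ bars have finite total weight. Let $w_n$ be one of them, chosen with probability proportional to its weight, and let $M_n$ be its number of pairs.

\begin{cor}\label{cor:diss}
\begin{enumerate}
\item[(a)] Adding the sides of $P_n$ to $G(w_n)$ gives a uniform dissection.
\item[(b)] $M_n\to\infty$ in probability.
\item[(c)] Given $M_n=m$, the brackets of $w_n$, read as steps $\pm1$, form a uniform $1$-Dyck path of length $2m$. The interleaving of the $2m$ brackets with the $n-1$ bars is uniform and independent of this path.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:weights}, $G(w_n)$ is a uniform non-crossing graph. The sides of $P_n$ cross nothing, so a non-crossing graph amounts to a dissection together with an arbitrary subset of the sides (as noted in \cite{FN}). This gives (a). It also shows that the number of sides present in $G(w_n)$ is binomial with parameters $(n,1/2)$. As $M_n$ is at least this number, (b) follows. Finally, (c) holds because the weight depends only on $m$.
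\end{proof}

\begin{rem}
The number of dissections of $P_n$ is thus $3^{-n}\sum_{m\ge0}\mathrm{Cat}_m\binom{2m+n-1}{2m}(2/9)^m$. For $n=3$ the sum equals $(1-8/9)^{-3/2}=27$, as it should.
\end{rem}

\subsection{Non-crossing trees are contracted $2$-Dyck paths}

Cut a nonempty $2$-Dyck path $W$ at its first visit to $1$ and at its first return to $0$. This writes it uniquely as an up step, a path $W'$, a down step, a path $W''$, a down step and a path $W'''$, where $W',W'',W'''$ are arbitrary, possibly empty, $2$-Dyck paths. Spell the steps of $W$ as letters by the recursion
\begin{equation}\label{eq:rec}
w(W):=\ob\;w(W')\;\sep\;w(W'')\;\cb\;w(W'''),
\end{equation}
the empty path giving the empty word. By induction, the matched pairs of $w(W)$ are exactly the arches of $W$. So if $v(p)$ is the label of the $p$-th letter, then $G(w(W))$ is the contraction of $W$ by $v$.

The bijection below is the classical correspondence with ternary trees \cite{DP}. A formulation with $2$-Dyck paths appears in \cite{AFG}.

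\begin{prop}\label{prop:trees}
The map $W\mapsto G(w(W))$ is a bijection from $2$-Dyck paths of length $3m$ onto non-crossing trees on $\{0,\dots,m\}$. Moreover,
\begin{equation}\label{eq:height}
|3v(p)-p|\le W_p\qquad\text{for }1\le p\le 3m.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:rec}, the graph of $W$ is the union of an edge $\{0,j\}$ and of the graphs of $W',W'',W'''$, placed on intervals $\{0,\dots,i\}$, $\{i+1,\dots,j\}$ and $\{j,\dots,m\}$. If these three graphs are non-crossing trees, so is the union. In that case $j$ is the largest neighbor of $0$, and $\{0,\dots,i\}$ is the component of $0$ once $\{0,j\}$ is deleted, so the union determines its three pieces.

By induction, it remains to see that every non-crossing tree with $m\ge1$ edges is such a union. Let $j$ be the largest neighbor of $0$. No edge joins $\{0,\dots,j-1\}$ to $\{j+1,\dots,m\}$, so the restrictions to $\{0,\dots,j\}$ and $\{j,\dots,m\}$ are trees. Deleting $\{0,j\}$ splits the first into two components. If $a<b$, with $a$ in the component of $j$ and $b$ in that of $0$, then the disjoint paths from $0$ to $b$ and from $a$ to $j$ would cross. The two components are therefore intervals, as required.

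For \eqref{eq:height}, let $\alpha,\beta,\gamma$ be the numbers of $\ob$, $\sep$, $\cb$ among the first $p$ letters. By \eqref{eq:rec} the letters come in triples, each appearing in this order, so $\alpha\ge\beta\ge\gamma$. Since $v(p)=\beta$ and $p=\alpha+\beta+\gamma$,
\[
|3v(p)-p|=|(\beta-\gamma)-(\alpha-\beta)|\le\alpha-\gamma\le2\alpha-\beta-\gamma=W_p.\qedhere
\]
\end{proof}

\section{The Brownian triangulation as a limit of arch diagrams}\label{sec:limit}

Let $\mathcal{D}_n$ be a uniform dissection of $P_n$ and $\mathcal{C}_n$ a uniform non-crossing tree of $P_n$. We now prove the following statement, which is Theorem 2.1 in the arXiv version of \cite{CK} (where the index of $\mathcal{D}_n$ is shifted by one).

\begin{thm}[Curien \& Kortchemski]\label{thm:main}
For the Hausdorff distance on compact subsets of the closed unit disk,
\[
(i)\quad\mathcal{D}_n\cvd\mathcal{B},\hspace{3cm}(ii)\quad\mathcal{C}_n\cvd\mathcal{B}.
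\]
\end{thm}

We use two classical facts about the Brownian excursion. The first is that $\exc$ almost surely satisfies the following condition on a continuous function $f$ on $[0,1]$:
\begin{equation}\tag{H}\label{H}
\text{$f>0$ on $(0,1)$, $f(0)=f(1)=0$, and the local minima of $f$ in $(0,1)$ have distinct values.}
\end{equation}
The second is that if $W$ is a uniform $k$-Dyck path of length $L=(k+1)m$, extended by linear interpolation, then for the uniform topology
\begin{equation}\label{eq:donsker}
\left(\frac{W_{Lt}}{\sqrt{kL}}\right)_{0\le t\le1}\xrightarrow[m\to\infty]{(d)}\exc .
\end{equation}

This is the conditioned Donsker theorem (see \cite{Kai} for $k=1$). Since the walks are periodic, we recall a standard derivation which covers both values of $k$. Arrange $m$ steps $k$ and $km+1$ steps $-1$ in uniform random order. By the cycle lemma \cite{DM}, the cyclic shift of this walk at its first minimum is a uniform $k$-Dyck path followed by a step $-1$. By \cite[Theorem 24.1]{Bil}, the partial sums of a uniformly permuted list of reals with sum $0$, sum of squares $1$ and largest absolute value tending to $0$ converge to the Brownian bridge. After centering the steps, this shows that our walk divided by $\sqrt{kL}$ converges to the bridge. The bridge almost surely has a unique minimum, so the shifted walk converges to the bridge shifted at its minimum. The latter has the law of $\exc$ by Vervaat's theorem \cite{Ver}.

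\subsection{Large arch diagrams}

The distinction between two cases in the next proof is taken from \cite{CK,Bet}.

\begin{lem}\label{lem:det}
Let $f$ satisfy \eqref{H}. Consider a sequence of $k$-Dyck paths $W$ with lengths $L\to\infty$, such that $W_{Lt}/\sqrt{kL}\to f(t)$ uniformly in $t\in[0,1]$. Then $\Arch(W)\to\mathcal{L}(f)$.
\end{lem}

\begin{proof}
The space of compact subsets of the disk is compact, so it suffices to show that any subsequential limit $K$ of $\Arch(W)$ equals $\mathcal{L}(f)$. Both sets contain the unit circle.

Suppose that $(p,q)$ are arches with $p/L\to s$ and $q/L\to t$ along a subsequence. Passing to the limit in $W_{p-1}=W_q=\min_{[p-1,q]}W$ gives $s\sim_f t$. Hence $K\subset\mathcal{L}(f)$.

Conversely, fix $s<t$ with $s\sim_f t$, and let $0<\varepsilon<(t-s)/2$. We claim that there are $a<b<c<d$ in $[0,1]$, with $a,b$ within $\varepsilon$ of $s$ and $c,d$ within $\varepsilon$ of $t$, such that
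\begin{equation}\label{eq:window}
\max(f(a),f(d))<\min_{[b,c]}f .
\end{equation}
If $f>f(s)$ on $(s,t)$, take $(a,b,c,d)=(s,s+\varepsilon,t-\varepsilon,t)$. Otherwise $f$ has a local minimum of value $f(s)$ inside $(s,t)$. By \eqref{H}, $s$ and $t$ then lie in $(0,1)$ and are not times of local minima. So $f$ takes values below $f(s)$ at some $a\in(s-\varepsilon,s)$ and some $d\in(t,t+\varepsilon)$, and we take $b=s$, $c=t$.

Let $a',b',c',d'$ be the integer parts of $La,Lb,Lc,Ld$, and put $h=\min_{[b',c']}W$. By \eqref{eq:window}, for large $L$ we have
\[
\max(W_{a'},W_{d'})<h-k.
\]
Let $p-1$ be the last integer time before $b'$ at which $W<h$. Then $a'<p\le b'$, the step $p$ is an up step, and $h-k\le W_{p-1}<h$. Now $W\ge h>W_{p-1}$ on $[p,c']$, whereas $W_{d'}<W_{p-1}$. The arch beginning with step $p$ therefore ends at some $q\in(c',d']$, and its chord is within distance $2\pi(\varepsilon+1/L)$ of $\langle s,t\rangle$. Letting $L\to\infty$ and then $\varepsilon\to0$, we get $\langle s,t\rangle\subset K$.
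\end{proof}

By Skorokhod's representation theorem, \eqref{eq:donsker} may be assumed to hold almost surely. Lemma \ref{lem:det} then yields:

\begin{cor}\label{cor:arch}
For $k\in\{1,2\}$, the arch diagram of a uniform $k$-Dyck path converges in distribution to $\mathcal{B}$ as its length tends to infinity.
\end{cor}

\subsection{Large uniform dissections}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Corollary \ref{cor:diss} (a), we may take $\mathcal{D}_n$ to be $G(w_n)$ with the sides added, so that $\dH(\mathcal{D}_n,G(w_n))\le\pi/n$. Let $W$ be the Dyck path formed by the brackets of $w_n$, and let $v(p)$ be the label of the $p$-th bracket. Then $G(w_n)$ is the contraction of $W$ by $v$. Given $M_n$, the path $W$ is uniform, and $M_n\to\infty$ in probability. So $\Arch(W)\to\mathcal{B}$ in distribution by Corollary \ref{cor:arch}. In view of Lemma \ref{lem:contraction}, it remains to show that
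\begin{equation}\label{eq:GC}
\max_{1\le p\le2M_n}\left|\frac{v(p)}{n}-\frac{p}{2M_n}\right|\xrightarrow[n\to\infty]{(\Prob)}0 .
\end{equation}
By Corollary \ref{cor:diss} (c), we can generate the interleaving by drawing independent uniform points in $[0,1]$, $2M_n$ of them for the brackets and $n-1$ for the bars. Then $p/(2M_n)$ and $v(p)/(n-1)$ are the empirical distribution functions of the two samples, evaluated at the position of the $p$-th bracket. By the Glivenko--Cantelli theorem, both functions converge uniformly to the identity, in probability. This proves \eqref{eq:GC}.
\end{proof}

\subsection{Large uniform non-crossing trees}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $W$ be a uniform $2$-Dyck path of length $L=3(n-1)$. By Proposition \ref{prop:trees}, we may take $\mathcal{C}_n$ to be the contraction of $W$ by its labels $v$, and
\[
\max_{1\le p\le L}\left|\frac{v(p)}{n}-\frac pL\right|\le\frac1n+\frac{\max W}{L}.
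\]
The right-hand side tends to $0$ in probability by \eqref{eq:donsker}. Lemma \ref{lem:contraction} and Corollary \ref{cor:arch} complete the proof.
\end{proof}

\section{The maximal vertex degree}\label{sec:degree}

Let $\Delta_n$ be the largest number of diagonals of $\mathcal{D}_n$ that meet at one vertex. The following bound was conjectured in \cite{BPS} and proved in \cite{CK} by estimates on Galton--Watson forests. It also follows quickly from a first moment computation with generating functions, a standard approach to such degrees (see \cite{dMN}).

\begin{thm}[Curien \& Kortchemski]
Let $b=1+\sqrt2$. For every $c>0$,
\[
\Prob\big(\Delta_n\ge\log_b n+(1+c)\log_b\log_b n\big)\xrightarrow[n\to\infty]{}0 .
\]
\end{thm}

\begin{proof}
Let $r_\ell$ be the number of non-crossing graphs on $\{0,\dots,\ell\}$ that contain every edge $\{i,i+1\}$, and let $R(x)=\sum_{\ell\ge1}r_\ell x^\ell$. Put $N=n-2$. Cutting along the edges at vertex $0$ shows that $[x^N]R^j$ counts the dissections of $P_n$ with $j-1$ diagonals at $0$. We have $r_1=1$, and for $\ell\ge2$ the number $r_\ell$ is twice the number of dissections of $P_{\ell+1}$. Hence $R=x+2xR/(1-R)$, that is, $R=x\varphi(R)$ with $\varphi(u)=(1+u)/(1-u)$.

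Let $S_N$ be a sum of $N$ independent variables with generating function $\varphi(z/b)/\varphi(1/b)$. This law charges every nonnegative integer, has finite variance, and has mean $2b/(b^2-1)=1$. By Lagrange inversion,
\[
[x^N]R^j=\frac jN\,[u^{N-j}]\varphi(u)^N=\frac jN\,\varphi(1/b)^N\,b^{N-j}\,\Prob(S_N=N-j).
\]
There are at least $[x^N]R$ dissections in all, so the probability that $\mathcal{D}_n$ has $j-1$ diagonals at $0$ is at most
\[
j\,b^{1-j}\,\frac{\Prob(S_N=N-j)}{\Prob(S_N=N-1)}\le C\,j\,b^{-j}.
\]
Here $C$ does not depend on $n$ or $j$: by the local limit theorem, both $\sup_i\Prob(S_N=i)$ and $\Prob(S_N=N-1)$ are of order $N^{-1/2}$. Rotational invariance and a union bound give $\Prob(\Delta_n\ge p)\le C'np\,b^{-p}$ for all $p\ge1$. At the stated threshold this is $O((\log n)^{-c})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald94a} D.~Aldous, Recursive self-similarity for random trees, random triangulations and Brownian excursion, \emph{Ann. Probab.} 22 (1994), 527--545.

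\bibitem{Ald94b} D.~Aldous, Triangulating the circle, at random, \emph{Amer. Math. Monthly} 101 (1994), 223--233.

\bibitem{AFG} K.~Anand, W.~Feng, G.~Freifeld, H.~Guo, M.~Jerrum and J.~Wang, Rapid mixing of the flip chain over non-crossing spanning trees, arXiv:2409.07892.

\bibitem{BPS} N.~Bernasconi, K.~Panagiotou and A.~Steger, On properties of random dissections and triangulations, \emph{Combinatorica} 30 (2010), 627--654.

\bibitem{Bet} J.~Bettinelli, Convergence of uniform noncrossing partitions toward the Brownian triangulation, arXiv:1711.04872.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, first edition, Wiley, 1968.

\bibitem{CK} N.~Curien and I.~Kortchemski, Random non-crossing plane configurations: a conditioned Galton--Watson tree approach, \emph{Random Structures Algorithms} 45 (2014), 236--260; arXiv:1201.3354.

\bibitem{dMN} A.~de Mier and M.~Noy, Extremal statistics on non-crossing configurations, \emph{DMTCS Proc.} AR (FPSAC 2012), 631--642.

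\bibitem{DP} S.~Dulucq and J.-G.~Penaud, Cordes, arbres et permutations, \emph{Discrete Math.} 117 (1993), 89--105.

\bibitem{DM} A.~Dvoretzky and T.~Motzkin, A problem of arrangements, \emph{Duke Math. J.} 14 (1947), 305--313.

\bibitem{FN} P.~Flajolet and M.~Noy, Analytic combinatorics of non-crossing configurations, \emph{Discrete Math.} 204 (1999), 203--229.

\bibitem{Kai} W.~D.~Kaigh, An invariance principle for random walk conditioned by a late return to zero, \emph{Ann. Probab.} 4 (1976), 115--121.

\bibitem{K12} I.~Kortchemski, Invariance principles for Galton--Watson trees conditioned on the number of leaves, \emph{Stochastic Process. Appl.} 122 (2012), 3126--3172.

\bibitem{K14} I.~Kortchemski, Random stable laminations of the disk, \emph{Ann. Probab.} 42 (2014), 725--759.

\bibitem{KM} I.~Kortchemski and C.~Marzouk, Triangulating stable laminations, \emph{Electron. J. Probab.} 21 (2016); arXiv:1509.02829.

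\bibitem{LGP} J.-F.~Le Gall and F.~Paulin, Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere, \emph{Geom. Funct. Anal.} 18 (2008), 893--918.

\bibitem{MP} J.-F.~Marckert and A.~Panholzer, Noncrossing trees are almost conditioned Galton--Watson trees, \emph{Random Structures Algorithms} 20 (2002), 115--125.

\bibitem{Ver} W.~Vervaat, A relation between Brownian bridge and Brownian excursion, \emph{Ann. Probab.} 7 (1979), 143--149.

\bibitem{YG} A.~Yli-Jyr\"a and C.~G\'omez-Rodr\'{\i}guez, Generic axiomatization of families of noncrossing graphs in dependency parsing, \emph{Proceedings of ACL} (2017).

\end{thebibliography}

\end{document}
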